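\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\rm E}\,}
\newcommand{\Rp}{{\rm Re}\,}
\begin{document}

\title{{\large{\bf When can the zeropoint field replace photons\\ in parametric down conversion?}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local zeropoint-field theory of parametric down conversion lacks a
satisfactory law of photodetection. I construct one for broadband
counters and locate the boundary of its validity. Let each counter
receive $M$ modes, with efficiency $\eta$, and with $\bar n$ photons and
$d$ dark counts per mode. If $d+\eta(1-\eta)\bar n>\eta^2/4$, the
classical field reproduces the entire joint distribution of photocounts,
with an error exponentially small in $M$. If the inequality is reversed,
a twin-beam experiment excludes every possible detection law. Even then,
for any fixed set of Bell-test settings, a local model with exponentially
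small error exists, but it cannot be the zeropoint theory.
\end{abstract}

In the quantum description of parametric down conversion (PDC), an
undepleted pump couples pairs of modes through the hamiltonian
\begin{equation}
H=i\hbar g\sum_{j=1}^M(a_j^\dagger b_j^\dagger-a_jb_j)\;.
\end{equation}
The equations of motion are linear, so they apply equally to classical
amplitudes. A pair of inputs $\alpha,\beta$ becomes a signal and an idler,
\begin{equation}
z_s=\sqrt{1+\bar n}\,\alpha+\sqrt{\bar n}\,\beta^*,\qquad
z_i=\sqrt{1+\bar n}\,\beta+\sqrt{\bar n}\,\alpha^*,
\label{amp}
\end{equation}
where $\bar n=\sinh^2gt$. Marshall~\cite{marshall} proposed that a
classical process of this kind is what takes place. In his Field Theory,
as opposed to the usual Photon Theory, every empty input carries a real
zeropoint amplitude, with density $(2/\pi)e^{-2|\alpha|^2}$. I use the
version with exactly the coupling (\ref{amp}), in which the distribution
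of the amplitudes is the Wigner function of the light~\cite{cms}.

The test which Marshall suggested was a satellite rainbow, produced by up
conversion of the vacuum. In the present version there is none, since an
up converter mixes two zeropoint amplitudes by a unitary matrix and leaves
their distribution unchanged. A search found none, down to $1/160$ of the
PDC intensity~\cite{spuc}. The substantial question is whether the Field
Theory can account for what the counters record.

Marshall assumed that a counter responds to the intensity in excess of the
zeropoint level. That excess is sometimes negative, so it does not define
a probability~\cite{crs}. A positive threshold response was proposed in
Ref.~\cite{cmrs}, but it departs from the Photon Theory, and a test went
against it~\cite{brida}. Bell tests with weak light~\cite{bell} show that
no local response can succeed in all circumstances. The known general
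constructions~\cite{rrc,jb} require the phase-space representative of the
measurement to be nonnegative everywhere. For the Wigner function and a
single-mode click detector, this means a dark-count probability of at
least half the efficiency~\cite{rrc}. There is also the argument of
macroscopic locality~\cite{nw}, which gives a local model for many
{\it independent} pairs if the counts are coarse grained to their Gaussian
limit. Without independence that conclusion can fail~\cite{gd}.

For broadband counters I shall show that neither dark counts, nor
independence, nor coarse graining is needed, and that the Field Theory has
a sharp boundary.

Consider any arrangement of lasers, undepleted crystals and linear optics,
so that the light is Gaussian. Parts of the arrangement may depend on
locally chosen settings. The light falls on a fixed number $k$ of
counters. Counter $l$ records the total count $n_l$ from its own $M$
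modes, with efficiency $0<\eta<1$ and a Poisson dark count of mean $dM$,
where $d\ge0$. Let $N_l$ be the photon-number operator of these modes, and
$I_l=\sum_j|z_j|^2$ their classical intensity. Writing $\E$ for an average
over the classical field, I put
\[
\bar n_l=\frac{\langle N_l\rangle}{M}=\frac{\E I_l}{M}-\frac12\;,\qquad
\nu_l=d+\eta(1-\eta)\bar n_l\;.
\]
Thus $\nu_l$ is the variance per mode which the counter itself adds.

The only further assumption is that the gain is bounded. That is, the
$\bar n_l$, and the eigenvalues of the covariance matrix $\Sigma$ of the
real and imaginary parts of the $kM$ amplitudes, are at most some constant
$\Lambda$. The modes may be entangled in any manner. The letters $C,c$
denote positive constants, which may change from line to line. They may
depend on $k,\eta,d,\Lambda$ and the margin $\Delta>0$ introduced below,
but not on $M$. The distance between two distributions is their total
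variation distance.

By a {\it detection rule} I mean a probability distribution for the count,
given as a function of the amplitudes entering that counter. Given the
field, different counters act independently. With any such rule the Field
Theory is a local theory.

\medskip\noindent
{\bf Result 1.} {\it There is a detection rule, depending only on the
intensity $I$ and the numbers $\eta,d,M,\Delta$, with the following
property. In every experiment in which all the counters satisfy
\begin{equation}
\nu_l\ge\eta^2/4+\Delta\;,
\label{line}
\end{equation}
the joint distributions of counts in the Field Theory and the Photon
Theory are within a distance $Ce^{-cM}$.}

\medskip
The same rule serves for all settings, however many there are. The counts
are not binned, so even their parities are reproduced.

To see where (\ref{line}) comes from, put $w_l=e^{i\theta_l}-1$. The
quantum characteristic function of the counts is
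\begin{equation}
\phi(\theta)=\Big\langle\prod_l e^{dMw_l}(1+\eta w_l)^{N_l}\Big\rangle\;.
\label{count}
\end{equation}
In the Wigner representation the operator $t^N$ on $M$ modes, with
$|t|\le1$ and $t\ne-1$, is represented by the function~\cite{cg}
\begin{equation}
\Big(\frac2{1+t}\Big)^M\exp\Big(2I\,\frac{t-1}{t+1}\Big)\;.
\label{symbol}
\end{equation}
Hence $\phi(\theta)=\E\prod_l\exp K_{I_l}(i\theta_l)$, where
\begin{equation}
K_I(\zeta)=dMw-M\log(1+\eta w/2)+\frac{\eta wI}{1+\eta w/2}\;,\qquad
w=e^\zeta-1\;.
\label{KI}
\end{equation}
If $K_I$ were the cumulant generating function of a probability
distribution, that distribution would be the rule we want. Its formal mean
and variance are
\begin{align}
K_I'(0)&=dM+\eta(I-M/2)\;,\nonumber\\
V\equiv K_I''(0)&=dM+\eta(1-\eta)(I-M/2)-\eta^2M/4\;.
\label{V}
\end{align}
The first line is Marshall's subtraction of the zeropoint. The last term
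of the second removes the fluctuations of the zeropoint intensity, and it
can make $V$ negative. Condition (\ref{line}) says that
$\E V\ge\Delta M$. The next statement shows that the higher cumulants
present no further obstacle, apart from an exponentially small one. I give
it in $q$ dimensions because it will be used twice.

\medskip\noindent
{\bf Lemma.} {\it Given $q$, $A$ and $R$, there are positive constants
$\epsilon,c,C$ with the following property. Let $B>0$, and let $K$ be
analytic in the ball $|\zeta|<R$ of $\mathbb C^q$ and real for real
$\zeta$. Suppose that $K(0)=0$, that $|K|\le AB$, and that the eigenvalues
of the hessian $K''(0)$ are at least $B$. Then there is a probability
distribution $r$ on $\mathbb Z^q$ whose characteristic function satisfies}
\begin{align}
|\hat r(\theta)-e^{K(i\theta)}|&\le Ce^{-cB}&&(|\theta|\le\epsilon)\;,
\label{low}\\
|\hat r(\theta)|&\le Ce^{-cB|\theta|^2}&&(\theta\in[-\pi,\pi]^q)\;.
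\label{high}
\end{align}

For the proof we may suppose $B$ large, since bounded $B$ is covered by
enlarging $C$. By Cauchy's estimates, the derivatives of $K$ of any fixed
order are $O(B)$ in $|\zeta|\le R/2$. We can therefore fix
$\epsilon<\min(1,R/6)$ so that, for real $\lambda,\theta$ with
$|\lambda|\le\epsilon$ and $|\theta|\le2\epsilon$,
\begin{equation}
K''(\lambda)\ge 3B/4\;,\qquad
\Rp K(\lambda+i\theta)\le K(\lambda)-B|\theta|^2/4\;.
\label{convex}
\end{equation}
Take a smooth even function $0\le\chi\le1$, equal to 1 for
$|\theta|\le\epsilon$ and to 0 for $|\theta|\ge2\epsilon$. For
$n\in\mathbb Z^q$ put $F(\zeta)=K(\zeta)-n\cdot\zeta$, and define the real
numbers
\begin{equation}
p_\lambda(n)=(2\pi)^{-q}\int\chi(\theta)\,e^{F(\lambda+i\theta)}\,d\theta\;.
\label{p}
\end{equation}
The $p_0(n)$ are the Fourier coefficients of $\chi(\theta)e^{K(i\theta)}$.
They sum to 1, and integration by parts gives
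$|p_0(n)|\le CB^{q+1}|n|^{-q-1}$. We need to show that they are almost
nonnegative.

For a given $n$, let $\lambda$ minimize the convex function $F$ on the
real ball $|\lambda|\le\epsilon$. Since $F(0)=0$, we have
$F(t\lambda)\le0$ for $0\le t\le1$. Analyticity and an integration by
parts give
\[
\frac{\partial}{\partial t}p_{t\lambda}(n)
=i(2\pi)^{-q}\int(\lambda\cdot\nabla\chi)\,e^{F(t\lambda+i\theta)}\,d\theta\;.
\]
Only $|\theta|\ge\epsilon$ contributes, so by (\ref{convex})
\[
|p_0(n)-p_\lambda(n)|\le Ce^{-B\epsilon^2/4}\;.
\]
There are now two cases. If $|\lambda|=\epsilon$, the minimizing property
and the first inequality of (\ref{convex}) give
$F(\lambda)\le-B\epsilon^2/4$, and so
$|p_\lambda(n)|\le Ce^{-B\epsilon^2/4}$. If $|\lambda|<\epsilon$, then
$\nabla F(\lambda)=0$, and
\[
F(\lambda+i\theta)=F(\lambda)-\tfrac12\theta\cdot K''(\lambda)\theta
+O(B|\theta|^3)\;.
\]
Substituting $\theta=\varphi/\sqrt B$, and dominating the integrand by
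means of (\ref{convex}), we obtain
\[
p_\lambda(n)=\frac{e^{F(\lambda)}}{(2\pi\sqrt B)^{q}}
\Big[\int e^{-\varphi\cdot K''(\lambda)\varphi/2B}\,d\varphi
+O(B^{-1/2})\Big]
\]
uniformly in $n$. The Gaussian integral is bounded below, because
$K''\le CB$. Thus $p_\lambda(n)>0$ for large $B$.

In both cases $p_0(n)\ge-Ce^{-B\epsilon^2/4}$. Use this bound for
$|n|\le L$ and the decay bound for $|n|>L$. The total negative part of
$p_0$ is then at most
\[
CL^qe^{-B\epsilon^2/4}+CB^{q+1}/L\;,
\]
which is at most $Ce^{-cB}$ when $L=\exp[B\epsilon^2/4(q+1)]$. Let $r$ be
the positive part of $p_0$, normalized. Then $\hat r$ is uniformly within
$Ce^{-cB}$ of $\chi e^{K(i\theta)}$, whose modulus is at most
$e^{-B|\theta|^2/4}$. This proves the Lemma.

\medskip
Three elementary estimates connect the Lemma with the experiment. The
first says that the intensity is seldom much below its mean. A real
Gaussian variable $x$, of mean $\mu$ and variance $\sigma\le\Lambda$,
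satisfies for $v\ge0$
\[
\log\E e^{-vx^2}=-\tfrac12\log(1+2v\sigma)-\frac{v\mu^2}{1+2v\sigma}
\le-(v-2\Lambda v^2)\,\E x^2\;.
\]
After an orthogonal change of variables, $I_l$ is a sum of independent
squares of this kind. So $Y_l=dM+\eta(1-\eta)(I_l-M/2)$ obeys
\begin{equation}
\E e^{-vY_l}\le\exp(-v\nu_lM+Cv^2M)\;.
\label{tail}
\end{equation}

The second estimate is that, whenever all $\nu_l\ge\Delta$,
\begin{equation}
|\phi(\theta)|\le e^{-cM|\theta|^2}\qquad(\theta\in[-\pi,\pi]^k)\;.
\label{decay}
\end{equation}
The factors in (\ref{count}) are commuting normal operators of norm at
most 1, so we may bound their product by the modulus of the one with the
largest $|\theta_l|$. Let $u=1-\cos\theta_l$, let $0\le v\le u$, and put
$\tau=v\eta(1-\eta)/2$. Then $|e^{dMw_l}|\le e^{-vdM}$, and
\[
|1+\eta w_l|=\sqrt{1-2\eta(1-\eta)u}\le1-2\tau\le\frac{1-\tau}{1+\tau}\;.
\]
Applying (\ref{symbol}) with $t=(1-\tau)/(1+\tau)$, we find
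\[
|\phi(\theta)|\le e^{-vdM}(1+\tau)^M\,\E e^{-2\tau I_l}\le\E e^{-vY_l}\;.
\]
Now (\ref{decay}) follows from (\ref{tail}) on taking $v$ to be a small
constant times $\theta_l^2$.

The third estimate converts characteristic functions into probabilities.
Suppose a distribution on $\mathbb Z^k$ has a characteristic function
uniformly within $\delta$ of $\phi$. Each of its probabilities is then
within $\delta$ of the quantum one. The quantum counts are nonnegative,
with means $O(M)$. By Markov's inequality, the distance between the
distributions is therefore at most
\begin{equation}
\delta L^k+CM/L
\label{tv}
\end{equation}
for every positive integer $L$. If $\delta$ is exponentially small in $M$,
so is (\ref{tv}) with $L\simeq\delta^{-1/(k+1)}$. Recording any negative
count as zero cannot increase the distance.

We can now prove Result 1. Call an intensity {\it good} if
$V\ge\Delta M/2$. For a good intensity, (\ref{V}) shows that
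$M+I\le CV$. Hence $|K_I|\le AV$ in $|\zeta|<1/2$, with $A$ depending only
on $\eta,d,\Delta$. The Lemma applies with $q=1$ and $B=V$, and supplies
the rule
\begin{equation}
r(n|I)\;\propto\;\max\Big\{0,\;\int\chi(\theta)\,
e^{K_I(i\theta)-in\theta}\,d\theta\Big\}\;,
\label{rule}
\end{equation}
negative $n$ being recorded as zero. For other intensities let the count
be zero.

Since $V_l=Y_l-\eta^2M/4$, conditions (\ref{line}) and (\ref{tail}) give
\[
{\rm Prob}(V_l<\Delta M/2)\le\exp(-v\Delta M/2+Cv^2M)\le e^{-\gamma M}
\]
for a suitable small $v$ and a constant $\gamma>0$. We must compare $\phi$
with the Field Theory's function
$\psi(\theta)=\E\prod_l\hat r(\theta_l|I_l)$. Fix $b>0$ with
$b\le\epsilon$ and $b^2\le\gamma/2$.

Suppose first that $|\theta|\le b$. When all the intensities are good,
(\ref{low}) shows that the products being averaged in $\phi$ and $\psi$
differ by at most $Ce^{-cM}$. For the other fields, note that the first
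and last terms of (\ref{KI}) have nonpositive real part at
$\zeta=i\theta_l$, while $|1+\eta w_l/2|^2\ge1-\theta_l^2/4$. Consequently
\[
\Big|\prod_l\exp K_{I_l}(i\theta_l)\Big|\le e^{M|\theta|^2}\le e^{\gamma M/2}\;,
\]
and these fields contribute at most $2ke^{-\gamma M/2}$ to $|\phi-\psi|$.

Suppose next that $|\theta|>b$. Then $\phi$ is exponentially small by
(\ref{decay}). So is $\psi$, by (\ref{high}) and the bound on the
probability of an intensity which is not good. Thus
$|\phi-\psi|\le Ce^{-cM}$ everywhere, and (\ref{tv}) completes the proof.

\medskip
Below the line $\nu=\eta^2/4$ this construction breaks down, because $V$
is typically negative. One might expect Bell violations to appear there.
To exponential accuracy they do not.

\medskip\noindent
{\bf Result 2.} {\it Let the counters be divided between two stations,
each with $s$ settings, and assume only that $\nu_l\ge\Delta$ for every
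counter and setting. Then there is a local hidden-variable model whose
joint distribution of counts, for every pair of settings, is within
$Ce^{-cM}$ of the quantum one. The constants may now depend on $s$.}

\medskip
It suffices to construct one probability distribution for the counts under
{\it all} the settings, with nearly the right marginals. The hidden
variable is then the whole list of counts, and each station reads off the
entries for its own setting~\cite{fine}. Accordingly, let $l$ now run over
the $q=sk$ combinations of a counter with a setting of its station.

For settings $x,y$, the cumulant generating function of the observed
counts is a Gaussian integral,
\begin{align*}
K_{xy}={}&\sum_l\big[dMw_l-M\log(1+\eta w_l/2)\big]\\
&-\tfrac12{\rm Tr}\log(1-2\Sigma D)+\mu^{T}D(1-2\Sigma D)^{-1}\mu\;.
\end{align*}
Here the sum is over the $k$ counters in use, $w_l=e^{\zeta_l}-1$, and
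$\mu$ is the real vector of mean amplitudes. The matrix $D$ is diagonal,
with entries $\eta w_l/(1+\eta w_l/2)$ on the modes of counter $l$. We
have $|\mu|^2\le CM$, and $\|2\Sigma D\|\le1/2$ in a ball of fixed radius
about $\zeta=0$. In that ball $K_{xy}$ is analytic and $|K_{xy}|\le CM$.

Let $K_x$ and $\tilde K_y$ be the corresponding functions for the two
stations separately. Neither depends on the remote setting. Regard every
$N_l$ as a Heisenberg operator acting on the state before the settings are
applied, and write $\delta N_l=N_l-\langle N_l\rangle$. Define
\begin{align*}
K(\zeta)={}&\sum_{x,y}K_{xy}-(s-1)\sum_xK_x-(s-1)\sum_y\tilde K_y\\
&+\eta^2\sum_{\{l,m\}}\Rp\langle\delta N_l\,\delta N_m\rangle\,\zeta_l\zeta_m\;,
\end{align*}
where the last sum is over unordered pairs belonging to different settings
of the same station. If all variables except those of $x$ and $y$ are put
to zero, $K$ reduces to $K_{xy}$. By (\ref{count}), its hessian is
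\[
K''_{lm}(0)=\eta^2\,\Rp\langle\delta N_l\,\delta N_m\rangle
+M\nu_l\,\delta_{lm}\;.
\]
The first term is the real part of a Gram matrix, so $K''(0)\ge\Delta M$.
The variances of the $N_l$ are $O(M)$, by the bound on $K_{xy}$. The added
cross terms are therefore $O(M)$ too, and $|K|\le CM$.

The Lemma, with $B=\Delta M$, now gives a probability distribution for the
whole list. By (\ref{low}), its marginal for $x,y$ has a characteristic
function within $Ce^{-cM}$ of $\phi$ when $|\theta|\le\epsilon$. Elsewhere
both functions are exponentially small, by (\ref{high}) and (\ref{decay}).
With (\ref{tv}) this proves Result 2.

In particular, the CHSH expression for arbitrary $\pm1$-valued functions
of the counts is at most $2+Ce^{-cM}$. There is no conflict with the
experiments of Ref.~\cite{bell}, where the mean count per trial is small
rather than proportional to $M$.

\medskip
So a local model survives below the line. Could it be the Field Theory,
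with some better rule than (\ref{rule})? This can be decided by the
experiment of Fig.~1, which takes the place of the satellite rainbow.

\begin{figure}[htb]
\centering
\unitlength=0.7mm
\begin{picture}(170,50)
\put(60,8){\framebox(20,34){\footnotesize crystal}}
\thicklines
\put(0,25){\vector(1,0){60}}
\thinlines
\put(10,40){\vector(4,-1){50}}
\put(10,10){\vector(4,1){50}}
\put(80,27.5){\vector(4,1){56}}
\put(80,22.5){\vector(4,-1){56}}
\put(108,29){\line(0,1){11}}
\put(108,44){\makebox(0,0){\footnotesize 0 or $\pi$}}
\put(136,36){\framebox(30,11){\footnotesize count $n_s$}}
\put(136,3){\framebox(30,11){\footnotesize count $n_i$}}
\put(10,29){\makebox(0,0){\footnotesize pump}}
\put(28,43){\makebox(0,0){\footnotesize zeropoint $\beta$}}
\put(28,6){\makebox(0,0){\footnotesize zeropoint $\alpha$}}
\end{picture}
\caption{\small The twin-beam test. Each beam contains $M$ modes. A plate
shifts the phase of the signal by 0 or $\pi$, at random and with equal
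probabilities. It has no effect on the quantum counts.}
\end{figure}

\noindent
{\bf Result 3.} {\it Let the beams of Fig.~1 be generated by
(\ref{amp}) with $\bar n>0$. For every $M$ and every choice of detection
rules, the correlation coefficient in the Field Theory obeys
\begin{equation}
\big|{\rm Corr}\big(f(n_s),h(n_i)\big)\big|\le1-\frac1{(2\bar n+1)^2}
\label{bound}
\end{equation}
for all functions $f,h$ with finite nonzero variance. The quantum
correlation of $n_s$ and $n_i$ violates this bound exactly when
$\nu<\eta^2/4$. In that case the distance between the two theories stays
bounded away from zero as $M\to\infty$, however the rules are chosen.}

\medskip
Let $U$ be the mean of $f(n_s)$ for given signal amplitudes at the
crystal, averaged over the two positions of the plate. Let $U'$ be the
mean of $h(n_i)$ for given idler amplitudes. The counters act
independently, so the covariance of $f$ and $h$ equals that of $U$ and
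$U'$. The variances of $U$ and $U'$ do not exceed those of $f$ and $h$.

By (\ref{amp}), the real and imaginary parts of $z_s$ and $z_i^*$ form
independent Gaussian pairs, each with correlation coefficient
\[
\rho=\frac{\sqrt{\bar n(\bar n+1)}}{\bar n+1/2}\;.
\]
Expand $U$ and $U'$ in Hermite polynomials, and let $U_m,U'_m$ be the
parts of total degree $m$. Mehler's formula gives
\[
{\rm Cov}(U,U')=\sum_{m\ge1}\rho^m\,(U_m,U'_m)\;,
\]
where the bracket is the Gaussian scalar product. The plate makes $U$ an
even function, so $U_1=0$. The Cauchy--Schwarz inequality then bounds the
correlation by $\rho^2$, which is the right side of (\ref{bound}).

In the Photon Theory the two photon numbers are equal, with variance
$M\bar n(\bar n+1)$. Hence
\begin{equation}
{\rm Corr}(n_s,n_i)=\frac{\eta^2\bar n(\bar n+1)}{d+\eta\bar n+\eta^2\bar n^2}
=\frac{\eta^2\bar n(\bar n+1)}{\eta^2(\bar n+1/2)^2+\nu-\eta^2/4}\;,
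\label{quantum}
\end{equation}
and this exceeds $\rho^2$ precisely when $\nu<\eta^2/4$.

For the last assertion, note that the quantum counts are sums of $M$
independent, identically distributed pairs. Once standardized, they tend
to a Gaussian pair with the correlation (\ref{quantum}). Take $f$ and $h$
to be the standardized counts clipped at $\pm T$, with $T$ so large that
their limiting correlation still exceeds $\rho^2$. These functions are
bounded. If the distance between the theories tended to zero along some
sequence of $M$, their correlation in the Field Theory would have the same
limit, contrary to (\ref{bound}). This proves Result 3.

\medskip
Results 1 and 3 meet on the same line, so the constant $\eta^2/4$ cannot
be improved. I have not treated the line itself, nor a depleted pump, and
I have not optimized the constants $C$ and $c$. Without dark counts the
line lies at
\[
\bar n=\frac{\eta}{4(1-\eta)}\;,
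\]
which is $1/36$ of a photon per mode for $\eta=0.1$, and $1/4$ for
$\eta=0.5$. Above it, a classical zeropoint field with the rule
(\ref{rule}) accounts for all the broadband counting statistics, to
exponential accuracy. Below it the two theories can be separated at
efficiencies far too low for the usual Bell tests. For example, at
$\eta=0.5$ and $\bar n=0.05$ the Photon Theory predicts a correlation of
$0.51$, and no detector responding to a zeropoint field can give more than
$0.18$.

\bigskip\noindent
{\bf Acknowledgement}

\noindent
Several ideas used here are borrowed. The Gram matrix in Result 2 is the
device of Navascu\'es and Wunderlich~\cite{nw}. The Lemma uses the
saddlepoint method of Daniels~\cite{daniels}, and is related to results on
the positivity of coefficients of high powers of analytic
functions~\cite{deangelis}. Estimate (\ref{tail}) is a standard one for
Gaussian quadratic forms, and (\ref{bound}) applies Gebelein's
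maximal-correlation argument~\cite{gebelein} to an even function.

\end{document}
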